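# A converse to the second moment method, with applications to estimation and model selection in sup-norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lower bounds for testing, for adaptation and for estimation on non-convex models are usually obtained by bounding the $\chi^2$ divergence between two mixtures. We prove that this method never loses more than a constant factor in the sample size. The result holds for any two sets of densities, the first bounded below and the second bounded above, with no assumption of convexity, entropy or dimension. For a simple null hypothesis, the criterion is a quadratic program whose solution yields an explicit test. In Gaussian noise the loss is at most a factor of 2, and this constant is optimal. Two consequences follow for density estimation in sup-norm: a modulus which determines the risk on an arbitrary model, up to a logarithmic factor in the sample size, and a necessary and sufficient condition for selecting among arbitrary models.

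## 1 Introduction

A model-based estimator has two ingredients: a rule for estimating within each model and a rule for choosing among the models. Maillard (2025) supplied both for density estimation in sup-norm, by adapting the $\ell$-estimators of Baraud (2021). His guarantees require the difference of two candidate densities to be visible on a VC class of test sets. This must hold within each model and, for selection, across each pair of models (his Assumption 2). These conditions are sufficient, and they give optimal rates in several examples. They leave open what can be achieved on arbitrary models.

General answers exist when the problem reduces to tests between convex sets. Local entropy governs the Hellinger risk (Le Cam, 1973; Birgé, 1983) and the $L^2$ risk on convex classes of bounded densities (Shrotriya and Neykov, 2023). On a convex model, a two-point modulus determines the risk for a linear functional (Donoho and Liu, 1991; Polyanskiy and Wu, 2019), and hence the sup-norm risk up to a logarithm (see Juditsky and Nemirovski, 2020). Without convexity, two points no longer suffice. Le Cam's minimax theorem still gives an exact criterion, but it involves the total variation distance between mixtures of product measures, which can seldom be computed.

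In practice, total variation is replaced by the second moment of the likelihood ratio. This is the basis of minimax testing theory (Ingster and Suslina, 2003; Baraud, 2002) and of the usual lower bounds for adaptation (Lepski, 1990; Brown and Low, 1996; Cai and Low, 2011). However, a second moment may be large merely because of an event which never occurs in the data. Its divergence has therefore not been regarded as evidence that a test exists. Matching tests have been found case by case, even within general frameworks such as that of Addario-Berry et al. (2010).

In this article, we prove a general converse. If the second moment is large for all pairs of priors, then a test exists which uses a constant multiple of the sample size. For a simple null hypothesis, the sample complexity is thus determined by the Gram matrix of the alternatives. To the best of our knowledge, no such converse was known for arbitrary hypotheses. As an application, we show that the classical $\chi^2$ bound for adaptation is the only obstruction to model selection, up to a logarithm of the number of models of comparable accuracy.

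The proof combines convex duality with reverse hypercontractivity. The latter is due to Borell (1982) and was extended to general product spaces by Mossel, Oleszkiewicz and Sen (2013). We borrow from Liu, van Handel and Verdú (2020) the idea of smoothing a statistic by resampling. They use it to prove impossibility results, whereas we use it to construct tests.

Our scope is narrower than Maillard's in two respects: the observations are i.i.d., and the densities are bounded above and below. Second-order tests cannot be expected to survive heterogeneous sampling (Garg et al., 2023). Also, our criterion has a closed form only when the null hypothesis is simple.

Section 2 introduces the setting. The converse is stated in Section 3, along with its sharp Gaussian version. Section 4 deals with estimation on one model and Section 5 with model selection. The longer proofs are collected in Section 6.

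## 2 Setting and notation

### 2.1 Notation

Let $(E,\mathcal A,\mu)$ be a probability space. Densities are taken with respect to $\mu$, and $\|\cdot\|$ is the essential supremum norm. The observations $X_1,X_2,\dots$ are i.i.d. with density $p$, and $\mathbb P_p,\mathbb E_p$ refer to their law. A *model* is any set of densities.

All priors are finitely supported. Given priors $\pi,\pi_0,\pi_1$, let
$$
p_\pi^n=\sum_p\pi(p)\,p^{\otimes n},\qquad V_n(\pi_0,\pi_1)=\int\frac{(p^n_{\pi_1})^2}{p^n_{\pi_0}}\,d\mu^{\otimes n}.
$$
Thus $V_n-1$ is the $\chi^2$ divergence between the two mixtures.

### 2.2 Tests and energy

The errors of a test $\varphi$ of $\mathcal Q_0$ against $\mathcal Q_1$ are
$$
\alpha=\sup_{p\in\mathcal Q_0}\mathbb P_p(\varphi=1),\qquad \beta=\sup_{p\in\mathcal Q_1}\mathbb P_p(\varphi=0).
$$
If one of the two sets is empty, a constant test makes no error.

**Definition 1.** The *energy* of the pair $(\mathcal Q_0,\mathcal Q_1)$ is
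$$
\mathcal E_n=\mathcal E_n(\mathcal Q_0,\mathcal Q_1)=\inf V_n(\pi_0,\pi_1),
$$
where $\pi_0$ and $\pi_1$ range over the priors on $\mathcal Q_0$ and $\mathcal Q_1$.

The second moment method is the following classical bound.

**Proposition 1.** Every test based on $n$ observations satisfies $(1-\beta)^2\le\alpha\,\mathcal E_n$.

*Proof.* By the Cauchy–Schwarz inequality, $(\int\varphi\,p^n_{\pi_1})^2\le V_n(\pi_0,\pi_1)\int\varphi\,p^n_{\pi_0}$. ∎

For the converse we need one assumption.

**Assumption 1.** The sets $\mathcal Q_0,\mathcal Q_1$ are non-empty, $p\ge1/L_0$ for all $p\in\mathcal Q_0$, and $p\le L_1$ for all $p\in\mathcal Q_1$.

Necessarily $L_0,L_1\ge1$. We write $L=L_0L_1$ and $c_L=\lceil9L\rceil$.

## 3 Testing between two models

### 3.1 The converse in a general context

**Theorem 1.** Under Assumption 1, there is a statistic $S\ge0$, based on $c_Ln$ observations, such that
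$$
\sup_{p\in\mathcal Q_0}\mathbb E_p[S]\le1\qquad\text{and}\qquad\sup_{p\in\mathcal Q_1}\mathbb E_p\Big[\frac1S\Big]\le\frac1{\mathcal E_n}.
$$
In particular, for every $\alpha\in(0,1)$, the test $\mathbf 1\{S\ge1/\alpha\}$ has level at most $\alpha$ and satisfies $\beta\le1/(\alpha\mathcal E_n)$.

Proposition 1 says that power $1/2$ requires level at least $1/(4\mathcal E_n)$. Theorem 1 says that level $2/\mathcal E_n$ suffices with $c_L$ times as many observations.

**Corollary 1.** Suppose that Assumption 1 holds.

1. For every integer $k\ge1$, some test based on $kc_Ln$ observations has $\max(\alpha,\beta)\le\mathcal E_n^{-k/2}$.
2. Let $n_*$ be the least sample size at which $\max(\alpha,\beta)\le1/10$ can be achieved, and $n_2$ the least $n$ such that $\mathcal E_n\ge8$. Then
$$
n_2\le n_*\le3c_L\,n_2 .
$$

*Proof.* For the first claim, multiply $k$ independent copies of $S$, compare the product with $\mathcal E_n^{k/2}$, and apply Markov's inequality under each hypothesis. The second claim follows from Proposition 1 and the first claim with $k=3$. ∎

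**Remark 1.** The factor $L$ cannot be improved beyond a constant. Let $\mathcal Q_0=\{1\}$. Let $\mathcal Q_1$ consist of one density, equal to $L\ge2$ on a set of measure $w/L$ and constant elsewhere. Its $\chi^2$ divergence from $1$ is at least $wL/4$, so $n_2\le\lceil28/(wL)\rceil$. Its total variation distance from $1$ is at most $w$, so $n_*\ge0.8/w$.

**Remark 2.** The proof shows more. To obtain a test, it is enough to find a bounded statistic with a small second moment under $\mathcal Q_0$ and a large *mean* under $\mathcal Q_1$. Its fluctuations under $\mathcal Q_1$ play no role.

### 3.2 Simple null hypotheses

Let $\mathcal Q_0=\{p_0\}$ and assume that $p\le Lp_0$ for all $p\in\mathcal Q_1$. Taking $p_0\,d\mu$ as the reference measure, Assumption 1 holds with $L_0=1$, and
$$
\mathcal E_n=\inf_\pi\sum_{p,q}\pi(p)\pi(q)\big(1+\langle p,q\rangle\big)^n,\qquad\langle p,q\rangle=\int\frac{(p-p_0)(q-p_0)}{p_0}\,d\mu. \tag{1}
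$$
Corollary 1 therefore gives the sample complexity of goodness-of-fit testing against *any* such alternative, up to a factor of order $L$.

The objective in (1) is convex. If $\mathcal Q_1$ is finite and a group preserving the Gram matrix acts transitively on it, the uniform prior is optimal. In that case the ordinary second moment calculation, with no truncation or conditioning, gives the right order.

In Gaussian noise we can identify the best constant. Let $\Theta\subset\mathbb R^d$ be non-empty. One observes $Y=\sqrt t\,\theta+\xi$, with $\xi$ standard normal, and tests $\theta=0$ against $\theta\in\Theta$. The energy is
$$
\mathcal G_t=\inf_\pi\sum_{\theta,\theta'}\pi(\theta)\pi(\theta')\,e^{t\langle\theta,\theta'\rangle},
$$
and the proof of Proposition 1 gives $(1-\beta)^2\le\alpha\,\mathcal G_t$.

**Theorem 2.** Let $t>2s>0$. For every $\alpha\in(0,1)$, there is a test at signal strength $t$, with level at most $\alpha$, such that
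$$
\beta\le(\alpha\,\mathcal G_s)^{\,1-t/(2s)} .
$$

Consider a sequence of problems. If $\mathcal G_s$ stays bounded, the errors cannot both tend to zero at strength $s$. If $\mathcal G_s\to\infty$, they can at strength $(2+\varepsilon)s$, for any fixed $\varepsilon>0$.

The constant 2 is optimal. For the canonical basis of $\mathbb R^d$, $\mathcal G_s=1+(e^s-1)/d$, which diverges when $s=(1+\varepsilon)\log d$. On the other hand, all tests are asymptotically powerless when $t\le(2-\varepsilon)\log d$ (see Ingster and Suslina, 2003). The same factor separates the $L^2$ threshold from the critical point in Gaussian multiplicative chaos (Kahane, 1985). Related integrability questions for general kernels are studied by Shamov (2016).

Combining the two theorems relates the density model to the Gaussian one. No condition linking the sample size to the dimension is needed.

**Corollary 2.** Let $\mathcal Q_1$ be finite, and let $\Theta$ be a family of vectors with Gram matrix $(\langle p,q\rangle)_{p,q\in\mathcal Q_1}$. Let $t_*$ be the infimum of the strengths at which $\max(\alpha,\beta)\le1/10$ can be achieved in the Gaussian problem. Then
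$$
t_*/12\le n_*\le3c_L(Lt_*+1).
$$

*Proof.* For $-1\le u\le L-1$, we have $(1+u)^n\le e^{nu}$ and $e^{nu/L}\le1+(1+u)^n$. Hence $\mathcal E_n\le\mathcal G_n$ and $\mathcal G_{n/L}\le1+\mathcal E_n$. By Jensen's inequality, $\mathcal G_{as}\ge\mathcal G_s^a$ for $a\ge1$.

Proposition 1 gives $\mathcal G_{n_*}\ge8$, so $\mathcal G_{3n_*}\ge512$, and Theorem 2 applies with $t=12n_*$. Conversely, if $t>t_*$ then $\mathcal G_t\ge8$, so $\mathcal E_{\lceil Lt\rceil}\ge7$. Corollary 1 with $k=3$ concludes the proof. ∎

### 3.3 Computational aspects

For a simple null hypothesis and finite $\mathcal Q_1$, the statistic of Theorem 1 is explicit. Choose the reference measure so that $p_0=1$. Let $\pi$ solve the convex quadratic program (1), and let $\rho=(9L)^{-1/2}$. Split the sample into $n$ blocks of size $c_L$, and write $[f]_i$ for the average of a function $f$ over block $i$. Then
$$
S=\frac1{\mathcal E_n}\sum_{p,q}\pi(p)\pi(q)\prod_{i=1}^n\left\{[p]_i[q]_i+\frac{1-\rho}{\rho^2c_L}\Big(\langle p,q\rangle+\rho\,\big[(p-1)(q-1)\big]_i\Big)\right\}.
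$$
This is the construction of Section 6.1 applied to $f=p^n_\pi/\sqrt{\mathcal E_n}$. That function satisfies the conclusion of Lemma 1, by the first-order conditions for (1). Given $\pi$ and the Gram matrix, evaluating $S$ takes $O(c_Ln|\mathcal Q_1|^2)$ operations.

## 4 Estimation on a single model

From now on, all densities in the models satisfy $1/L_0\le p\le L_1$.

Let $M$ be a model and $\eta>0$. Let $\mathcal C$ be a finite partition of $E$ into sets of positive measure, and write $p(C)$ for the average of $p$ on $C$. We assume that $|p-p(C)|\le\eta$ almost everywhere on $C$, for all $p\in M$ and $C\in\mathcal C$. For a subset of a Hölder ball on $[0,1]^d$, a grid with polynomially many cells in $1/\eta$ will do.

**Definition 2.** The modulus $\omega_n(M)$ is the supremum of
$$
\min_{p\in\operatorname{supp}\pi_1}p(C)-\max_{p\in\operatorname{supp}\pi_0}p(C)
$$
over all $C\in\mathcal C$ and all priors $\pi_0,\pi_1$ on $M$ such that $V_n(\pi_0,\pi_1)\le8$.

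**Theorem 3.** Every estimator based on $n$ observations satisfies
$$
\sup_{p\in M}\mathbb E_p\|\hat p-p\|\ge\omega_n(M)/20 .
$$
Conversely, let $\delta\in(0,1)$ and let $k\ge\log\big(|\mathcal C|(L_1/\eta+2)/\delta\big)$ be an integer. There is an estimator based on $kc_Ln$ observations such that, for all $p\in M$,
$$
\mathbb P_p\big(\|\hat p-p\|\le\omega_n(M)+2\eta\big)\ge1-\delta .
$$

When $|\mathcal C|$, $1/\eta$ and $1/\delta$ are polynomial in $n$, the two bounds differ by a factor of order $\log n$ in the sample size. No structure is required of $M$. The reduction of estimation to tests between level sets is that of Donoho and Liu (1991). What Theorem 1 adds is that second moments decide whether those tests exist.

## 5 Model selection and adaptivity

### 5.1 General approach

Let $(M_m)_{m\in\mathcal M}$ be a finite collection of models, with target risks $\Delta_m>0$. We ask whether one estimator can have risk of order $\Delta_m$ on $M_m$ for every $m$.

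Fix a total order $\prec$ on $\mathcal M$ along which $\Delta_m$ is non-decreasing, and set
$$
J=\sup_{t>0}\big|\{m:t\le\Delta_m<2t\}\big|.
$$

**Definition 3.** For $r>0$, let $\mathcal E_n(M,M';r)$ be the infimum of $V_n(\pi,\pi')$ over the priors $\pi$ on $M$ and $\pi'$ on $M'$ whose supports lie at sup-norm distance greater than $r$. It is infinite if there are no such priors.

**Assumption 2.** For all $m\prec m'$ and all $r\ge4\Delta_{m'}$,
$$
\mathcal E_n(M_m,M_{m'};r)\ge\frac r{8\Delta_m}.
$$

**Theorem 4.**

1. If an estimator based on $n$ observations has risk at most $\Delta_m$ on $M_m$ for every $m$, then Assumption 2 holds.
2. Conversely, suppose that Assumption 2 holds. Let $(\tilde p_m)$ be any bounded estimators based on $n$ observations, each taking countably many values. Let $k=4+2\lceil\log_2J\rceil$. There is an estimator $\hat p$, based on $(1+kc_L)n$ observations, such that for every $m$ and every $p\in M_m$,
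$$
\mathbb E_p\|\hat p-p\|\le4\,\mathbb E_p\|\tilde p_m-p\|+128\,\Delta_m .
$$

The first statement is a constrained risk inequality in the style of Brown and Low (1996) and Cai and Low (2011). The second is its converse. Up to constants and the factor $k$, the targets can be met jointly if and only if they can be met separately and Assumption 2 holds.

The factor $k$ is a constant for two models, and more generally whenever the targets increase geometrically. The $\tilde p_m$ may be, for instance, the single-model estimators of Maillard (2025). Misspecification can be accommodated by adding sup-norm neighbourhoods of the models to the collection.

### 5.2 An example

When the smaller model is a single density, Assumption 2 involves only the explicit quantity (1). The following example shows that neither two-point arguments nor convex hulls give the right answer.

Let $E=[0,1]$ and $p_0=1$. Divide $[0,1/2]$ into $2n$ equal cells, and let $\phi_j$ equal $+1$ and $-1$ on the two cells of the $j$-th pair, and $0$ elsewhere. Let $b$ have integral zero, norm $1/2$, and support in a subinterval of $[1/2,1]$ of length at most $1/n$. For $0<a\le1/2$, set
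$$
M=\Big\{1+b+a\sum_{j=1}^n\sigma_j\phi_j:\ \sigma\in\{-1,1\}^n\Big\}.
$$
Every element of $M$ lies at distance $1/2$ from $p_0$. On $M$ alone, the constant estimator $1+b$ has error $a$.

By symmetry, the uniform prior is optimal in (1). All moments of $\langle p,q\rangle$ under $\pi\otimes\pi$ are non-negative. Keeping the terms of order $0$ and $2$ in the binomial expansion gives the lower bound below, and $1+u\le e^u$ gives the upper bound:
$$
1+\frac{(n-1)a^4}8\le\mathcal E_n(\{p_0\},M)\le\exp\Big(\frac14+\frac{na^4}8\Big).
$$

If $a=n^{-1/4}$, the energy is less than $3/2$. By Theorem 4, no estimator has risk at most $1/24$ on both $\{p_0\}$ and $M$. Yet for large $n$, each individual element of $M$ is easily distinguished from $p_0$.

If $a=n^{-1/5}$, Assumption 2 holds with both targets equal to $a$. Risk $O(a)$ is then attainable on both models with $O(n)$ observations. Yet the convex hull of $M$ contains $1+b$, whose $\chi^2$ divergence from $p_0$ is at most $1/(4n)$.

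## 6 Proofs

### 6.1 Proof of Theorem 1

Let $\rho=(9L_1)^{-1/2}\le1/3$ and $c=c_L$. For a density $p$, set $p^\rho=\rho p+1-\rho$. The proof has three steps. Duality provides a statistic with a large mean under the alternative. We transfer it to the densities $p^\rho$. We then smooth its square, which turns the large mean into a bound holding with high probability.

**Lemma 1.** There is a bounded function $f$ on $E^n$ such that $\mathbb E_p[f^2]\le1$ for all $p\in\mathcal Q_0$, and $\mathbb E_p[f]\ge\sqrt{\mathcal E_n}$ for all $p\in\mathcal Q_1$.

*Proof.* The set $F=\{f:0\le f\le L^n\}$ is convex and weak-$*$ compact in $L^\infty(\mu^{\otimes n})$. Consider
$$
\Psi(f;\pi_0,\pi_1)=2\int f\,p^n_{\pi_1}-\int f^2\,p^n_{\pi_0}.
$$
This function is affine in $(\pi_0,\pi_1)$. It is concave and weak-$*$ upper semicontinuous in $f$, because $\int f^2p^n_{\pi_0}$ is the supremum, over bounded $g$, of $\int(2fg-g^2)p^n_{\pi_0}$.

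For fixed priors, the maximum of $\Psi$ over $F$ equals $V_n(\pi_0,\pi_1)$. It is attained at $p^n_{\pi_1}/p^n_{\pi_0}$, which belongs to $F$ by Assumption 1. The minimax theorem of Fan (1953) allows the maximum over $F$ and the infimum over priors to be exchanged. Hence some $f\in F$ satisfies
$$
2A-B^2\ge\mathcal E_n,\qquad\text{where}\quad A=\inf_{\mathcal Q_1}\mathbb E_p[f],\quad B^2=\sup_{\mathcal Q_0}\mathbb E_p[f^2].
$$
Since $\mathcal E_n\ge1$, $f$ is not zero almost everywhere, so $B>0$. Finally $A^2/B^2\ge2A-B^2$, so $f/B$ has the required properties. ∎

**Lemma 2.** There is a bounded function $g\ge0$ on $E^{cn}$ such that $\mathbb E_{p^\rho}[g]\le1$ for all $p\in\mathcal Q_0$, and $\mathbb E_{p^\rho}[\sqrt g]\ge\sqrt{\mathcal E_n}$ for all $p\in\mathcal Q_1$.

*Proof.* For a bounded function $u$ on $E$, define a function on $E^c$ by
$$
Uu(z_1,\dots,z_c)=\int u\,d\mu+\frac1{\rho c}\sum_{j=1}^c\Big(u(z_j)-\int u\,d\mu\Big).
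$$
For every density $p$,
$$
\mathbb E_{p^\rho}[Uu]=\mathbb E_p[u],\qquad\operatorname{Var}_{p^\rho}(Uu)=\frac{\operatorname{Var}_{p^\rho}(u)}{\rho^2c}.
$$
If $p\in\mathcal Q_0$, then $p^\rho\le L_0p$, and therefore
$$
\operatorname{Var}_{p^\rho}(u)\le\int(u-\mathbb E_pu)^2\,p^\rho\,d\mu\le L_0\operatorname{Var}_p(u).
$$
Since $\rho^2c\ge L_0$, it follows that $\mathbb E_{p^\rho}[(Uu)^2]\le\mathbb E_p[u^2]$ for $p\in\mathcal Q_0$.

Apply $U$ successively to each of the $n$ variables of the function $f$ of Lemma 1. By Fubini's theorem, each application preserves the mean for every $p$, and does not increase the second moment for $p\in\mathcal Q_0$. Take $g=(U^{\otimes n}f)^2$. ∎

Now define the resampling operator
$$
Tg(x)=\rho\,g(x)+(1-\rho)\int g\,d\mu .
$$
For every density $p$ and every $N$, it satisfies $\mathbb E_p[T^{\otimes N}g]=\mathbb E_{p^\rho}[g]$. The next lemma is a reverse hypercontractive inequality for $T$.

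**Lemma 3.** Let $p\le L_1$ be a density. For every $N\ge1$ and every bounded $g\ge0$ on $E^N$,
$$
\mathbb E_p\Big[\frac1{T^{\otimes N}g}\Big]\le\big(\mathbb E_{p^\rho}[\sqrt g]\big)^{-2}.
$$

*Proof.* By monotone convergence, we may assume that $g$ is bounded away from zero.

First let $N=1$. By homogeneity, assume that $\int g\,d\mu=1$. Write $\sqrt g=1+v$ and $s=\int v^2d\mu$. Then $v>-1$ and $\int v\,d\mu=-s/2$. By convexity,
$$
Tg=\rho(1+v)^2+1-\rho\ge(1+\rho v)^2 .
$$
For $w\ge-1/3$, we have
$$
\frac1{(1+w)^2}=1-2w+\frac{3+2w}{(1+w)^2}\,w^2\le1-2w+6w^2 .
$$
Take $w=\rho v$, and use $\int v^2p\,d\mu\le L_1s$ and $6\rho^2L_1=2/3$. This gives
$$
\mathbb E_p\Big[\frac1{Tg}\Big]\le1-2\rho\,\mathbb E_p[v]+\frac{2s}3\le\exp\Big(-2\rho\,\mathbb E_p[v]+\frac{2s}3\Big).
$$
On the other hand, since $1-\rho\ge2/3$,
$$
\mathbb E_{p^\rho}[\sqrt g]=1+\rho\,\mathbb E_p[v]-\frac{(1-\rho)s}2\le\exp\Big(\rho\,\mathbb E_p[v]-\frac s3\Big).
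$$
Multiplying the first bound by the square of the second proves the case $N=1$.

We proceed by induction on $N$. For a positive function $u$ on $E^{N-1}$, let $\Phi(u)=(\mathbb E_p[u^{-2}])^{-1/2}$. This functional is non-decreasing. By the reverse Minkowski inequality, its value at an average of functions is at least the average of its values.

Let $G(z,\cdot)=T^{\otimes(N-1)}g(z,\cdot)$. Then
$$
\begin{aligned}
\Big(\mathbb E_p\Big[\frac1{T^{\otimes N}g}\Big]\Big)^{-1/2}
&\ge\Phi\Big(\int\sqrt{G(z,\cdot)}\;p^\rho(z)\,d\mu(z)\Big)\\
&\ge\int\Phi\big(\sqrt{G(z,\cdot)}\big)\,p^\rho(z)\,d\mu(z)\ \ge\ \mathbb E_{p^\rho}[\sqrt g].
\end{aligned}
$$
The three inequalities use, in order, the case $N=1$ in the first variable, the reverse Minkowski inequality, and the induction hypothesis. ∎

To conclude, let $S=T^{\otimes cn}g$, with $g$ as in Lemma 2. For $p\in\mathcal Q_0$, $\mathbb E_p[S]=\mathbb E_{p^\rho}[g]\le1$. For $p\in\mathcal Q_1$, Lemma 3 gives $\mathbb E_p[1/S]\le1/\mathcal E_n$. The error bounds follow from Markov's inequality. ∎

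### 6.2 Proof of Theorem 2

Let $\gamma$ be the standard Gaussian measure, and let
$$
T_\rho g(y)=\int g\big(\rho y+\sqrt{1-\rho^2}\,z\big)\,d\gamma(z).
$$
We use Borell's (1982) inequality. If $g\ge0$, $b<a<1$ and $\rho^2\le(1-a)/(1-b)$, then $\|T_\rho g\|_{L^b(\gamma)}\ge\|g\|_{L^a(\gamma)}$.

Set $\ell_\theta(z)=\exp(\sqrt s\langle\theta,z\rangle-s|\theta|^2/2)$, so that $\int\ell_\theta\ell_{\theta'}\,d\gamma=e^{s\langle\theta,\theta'\rangle}$. Let $h$ be the element of least norm in the closed convex hull of the $\ell_\theta$ in $L^2(\gamma)$. Then $h\ge0$ and
$$
\int h^2d\gamma=\mathcal G_s,\qquad\int h\,\ell_\theta\,d\gamma\ge\mathcal G_s\quad\text{for all }\theta\in\Theta .
$$

Take $\rho=\sqrt{s/t}$ and $S=T_\rho(h^2)(Y)/\mathcal G_s$. Under the null hypothesis, $\mathbb E[S]=1$.

Under $\theta$, we have $\mathcal G_sS=T_\rho g(\xi)$, where $g=h^2(\sqrt s\,\theta+\cdot)$. Moreover,
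$$
\|g\|_{L^{1/2}(\gamma)}=\Big(\int h\,\ell_\theta\,d\gamma\Big)^2\ge\mathcal G_s^2 .
$$
Borell's inequality with $a=1/2$ and $b=1-t/(2s)<0$ yields $\mathbb E_\theta[S^b]\le\mathcal G_s^b$. Hence $\mathbb P_\theta(S<1/\alpha)\le(\alpha\mathcal G_s)^b$, and the test $\mathbf 1\{S\ge1/\alpha\}$ has the required errors. ∎

### 6.3 Proof of Theorem 3

For the lower bound, take $C,\pi_0,\pi_1$ as in Definition 2, with gap $r>0$. Compare $\hat p(C)$ with the midpoint of the gap. If the maximal risk were at most $r/20$, this test between the two supports would have both errors at most $1/10$. Proposition 1 would then give $0.81\le0.8$.

For the upper bound, write $\omega=\omega_n(M)$. For each $C\in\mathcal C$ and each level $a\in\{0,\eta,\dots,\lceil L_1/\eta\rceil\eta\}$, test
$$
\{p\in M:p(C)\le a\}\qquad\text{against}\qquad\{p\in M:p(C)>a+\omega\}.
$$
If both sets are non-empty, their energy is at least $8$, by the definition of $\omega$. Corollary 1 thus provides tests with errors at most $8^{-k/2}\le e^{-k}$. By a union bound, with probability at least $1-\delta$, none of them errs.

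On $C$, let $\hat p$ equal the smallest level whose null hypothesis is accepted, or $0$ if there is none. When no test errs, $p(C)-\omega\le\hat p\le p(C)+\eta$ on $C$. Since $|p-p(C)|\le\eta$ on $C$, the result follows. ∎

### 6.4 Proof of Theorem 4

*Necessity.* Let $m\prec m'$ and $r\ge4\Delta_{m'}$, and let $\pi,\pi'$ be as in Definition 3. Reject when $\hat p$ lies at distance at least $r/2$ from the support of $\pi$. By Markov's inequality, this test between the two supports has $\alpha\le2\Delta_m/r$ and $\beta\le2\Delta_{m'}/r\le1/2$. Proposition 1 gives $V_n(\pi,\pi')\ge r/(8\Delta_m)$.

*Sufficiency.* We run a tournament as in Birgé (2006), among preliminary estimators as in Goldenshluger (2009). Compute the $\tilde p_m$ from the first $n$ observations and condition on them. Write $d_{mm'}=\|\tilde p_m-\tilde p_{m'}\|$.

Consider a pair $m\prec m'$ and let $d=d_{mm'}$. If $d\le64\Delta_{m'}$, declare $m$ the winner. Otherwise, use the remaining observations to test
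$$
\{p\in M_m:\|p-\tilde p_m\|\le d/3\}\qquad\text{against}\qquad\{p\in M_{m'}:\|p-\tilde p_{m'}\|\le d/3\},
$$
and let the outcome decide the winner.

These two sets lie at distance greater than $d/4$, and $d/4\ge4\Delta_{m'}$. If both are non-empty, Assumption 2 shows that their energy is at least
$$
\lambda=\frac d{32\Delta_m}\ge\frac{2\Delta_{m'}}{\Delta_m}\ge2 .
$$
By Corollary 1, we may choose a test with errors at most $\lambda^{-k/2}\le1/(J\lambda^2)$. Consequently,
$$
d\cdot\max(\alpha,\beta)\le\frac{32\Delta_m}{J\lambda}\le\frac{16\Delta_m^2}{J\Delta_{m'}}. \tag{2}
$$

Let $D(m)$ be the largest $d_{mm'}$ among the $m'$ which beat $m$, or $0$ if there are none. Let $\hat m$ minimize $D$, and set $\hat p=\tilde p_{\hat m}$. For any $m\ne\hat m$, one of $m,\hat m$ beat the other, so
$$
d_{m\hat m}\le\max\big(D(m),D(\hat m)\big)=D(m).
$$

Now fix $m$ and $p\in M_m$, and let $e_m=\|\tilde p_m-p\|$. If $m'$ beats $m$, then at least one of the following occurs:

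- no test was run, and $d_{mm'}\le64\Delta_m$;
- $d_{mm'}<3e_m$;
- a test was run, $p$ belonged to the set associated with $m$, and the test erred.

Using (2) for the third case, whichever of $m,m'$ comes first, we obtain
$$
\mathbb E_p[D(m)]\le64\Delta_m+3\,\mathbb E_p[e_m]+\frac{16\Delta_m}J\sum_{m'}\min\Big(\frac{\Delta_m}{\Delta_{m'}},\frac{\Delta_{m'}}{\Delta_m}\Big).
$$
Each interval $[2^l\Delta_m,2^{l+1}\Delta_m)$, $l\in\mathbb Z$, contains at most $J$ targets, so the sum is at most $4J$. Since $\|\hat p-p\|\le e_m+D(m)$, the theorem follows. ∎
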